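\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\PP{{\mathbb P}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\fm{{\mathfrak m}}
\def\ISp{I^{\rm Sp}}
\def\too{\longrightarrow}
\def\SST{\operatorname{SST}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
\def\gd{\operatorname{gd}}
\def\reg{\operatorname{reg}}
\def\rank{\operatorname{rank}}
\def\depth{\operatorname{depth}}

\title[Resolutions of powers of Specht ideals]{Minimal free resolutions of the powers\\ of the Specht ideal of shape $(n-d,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
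Berkesch Zamaere, Griffeth and Sam found the terms of the minimal free resolution of the Specht ideal $I$ of shape $(n-d,d)$ in characteristic $0$, and Shibata and Yanagawa found its differentials. We construct the minimal free resolution, with its differentials, of every power $I^r$ and of every two-rowed skew Specht ideal. The resolution of $I^r$ is valid in characteristic $0$ and in an explicit range of positive characteristics. This range contains all primes if $r\ge 2d-4$, and it is the exact range in characteristic $p$ if $2\le r\le p-2$. Over an arbitrary field, we express all graded Betti numbers of $I^r$ by the cohomology of $SL_2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field of characteristic $p\ge 0$, and set $R=K[x_1,\ldots,x_n]$. For $1\le d\le n/2$, the {\it Specht ideal} $\ISp_{(n-d,d)}$ is generated by the products
\begin{equation}\label{gen}
(x_{a_1}-x_{b_1})(x_{a_2}-x_{b_2})\cdots(x_{a_d}-x_{b_d})
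\end{equation}
whose $2d$ indices are distinct. Its zeros are the points with $n-d+1$ equal coordinates. We write $V_\lambda$ for the Specht module of shape $\lambda$.

\begin{thm}[\cite{BGS,SY}]\label{known}
If $p=0$, then $\ISp_{(n-d,d)}$ has a minimal free resolution whose $i$-th term is $V_{(n-d-i,d,1^i)}\otimes R(-d-i)$ for $0\le i\le n-2d$, and $V_{(d-1,n-d-i,1^{i+1})}\otimes R(-d-i-1)$ for $n-2d<i<n-d$.
\end{thm}

The terms are due to Berkesch Zamaere, Griffeth and Sam \cite{BGS}. Shibata and Yanagawa \cite{SY} gave formulas for the differentials and an elementary proof. Bowman, Norton and Simental \cite{BNS} resolved the ideals of all $k$-equals arrangements in characteristic $0$ by means of Cherednik algebras. McDaniel and Watanabe \cite{MW} proved that $R/\ISp_{(n-d,d)}$ is Cohen--Macaulay if $p\ge d$, and not if $p=d-1>0$. They also introduced the Specht ideals of two-rowed skew shapes, whose resolutions are the subject of conjectures of Appleton, Medlin and Tomba \cite{AMT}.

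This paper extends Theorem~\ref{known} to all powers. Standard tableaux are replaced by semistandard ones, and the formulas of \cite{SY} remain valid for tableaux with repeated entries.

\begin{thm}\label{powers}
Let $I=\ISp_{(n-d,d)}$ and $r\ge1$. Set $c=r(n-2d)$ and $h=n-c-4$. Let $q$ be the least power of $p$ larger than $r$, with $q=\infty$ if $p=0$.
\begin{itemize}
\item[(1)] If $h<q$ or $p\ge rd$, the complex $\cF_\bullet$ of \S3 is a minimal free resolution of $I^r$. The module $F_i$ is generated in degree $rd+i$ for $i\le c$, and in degree $rd+i+1$ for $i>c$. Its rank is the number of semistandard tableaux of content $(r^n)$ and shape
$$(rn-rd-i,\ rd,\ 1^i)\quad (i\le c),\qquad (rd-1,\ rn-rd-i,\ 1^{i+1})\quad (i>c).$$
\item[(2)] Let $r,d\ge2$. Over every field, $I^r$ has a linear resolution if and only if $c\ge n-3$. The depth of $R/I^r$ is $1$ if $c\ge n-2$, and $2$ otherwise.
\item[(3)] Let $r,d\ge 2$ and $h\ge0$. Then
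$$rd+1\le \reg I^r\le rd+1+\lfloor h/q\rfloor .$$
If $r\le p-2$, the upper bound is attained, and $\cF_\bullet$ is a resolution if and only if $h<p$.
\end{itemize}
\end{thm}

Since $h\le 2d-4$, part (1) applies over every field as soon as $r\ge 2d-4$. For $r=1$, it extends the resolution of \cite{SY} to all $p\ge d$. As an example, for $I=\ISp_{(4,3)}$ we obtain over every field
\begin{multline*}
0\too R(-11)^{14}\too R(-10)^{49}\too R(-8)^{175}\\
\too R(-7)^{230}\too R(-6)^{91}\too I^2\too0 .
\end{multline*}
From right to left, the shapes are $(8,6)$, $(7,6,1)$, $(6,6,1^2)$, $(5,5,1^4)$ and $(5,4,1^5)$.

We work with a larger family of ideals. Let $w=(w_1,\ldots,w_n)$ be a sequence of positive integers with sum $N$, and let $1\le d\le N/2$. Let $I_{w,d}\subset R$ be generated by the products \eqref{gen} in which each index $j$ occurs at most $w_j$ times. Our main theorem (Theorem~\ref{main}) concerns $I_{w,d}$. The case $w=(r^n)$ gives the powers, and the case $w=(1,\ldots,1,s)$ gives all two-rowed skew shapes (Corollary~\ref{skew}).

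Theorem~\ref{main} also expresses every graded Betti number, over every field, as the dimension of a cohomology group of $SL_2$. In the small characteristics excluded from Theorem~\ref{powers}~(1), we neither evaluate these groups in closed form nor give differentials.

The proof does not use Theorem~\ref{known}. We push forward an acyclic complex along $\PP^1$, as in the classical construction of the Eagon--Northcott complexes (see \cite{E,W}), and take $SL_2$-invariants. Acyclicity comes from a comparison with monomial ideals. For $w=(1^n)$, squarefree monomial ideals and $\mathfrak{sl}_2$ were already used in \cite{MW}.

In \S2 we collect what is needed about $SL_2$ and $\PP^1$. The complex is constructed in \S3, and the main theorem is proved in \S4. Powers and skew shapes are treated in \S5.

\section{Preliminaries}
All our constructions commute with field extensions, so we assume that $K$ is algebraically closed. A complex is {\it acyclic} if it has no homology in positive degrees.

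A {\it tableau} of shape $\lambda$ and content $w$ is a filling of the diagram of $\lambda$ in which $j$ occurs $w_j$ times. Let $\SST(\lambda,w)$ be the set of those with weakly increasing rows and strictly increasing columns. It is empty if $\lambda$ is not a partition.

Let $G=SL_2$ act on $S=K[u,v]$, and let $S_m$ be the space of forms of degree $m$, with $S_{-1}=0$. All $G$-modules are rational. The local cohomology module $H^2_{(u,v)}(S)$ has the basis $u^{-a}v^{-b}$ $(a,b\ge1)$. Let $D_m$ be its part of degree $-m-2$. Thus
$$S_m=H^0(\PP^1,\cO(m)),\qquad D_m=H^1(\PP^1,\cO(-m-2))\cong S_m^*,$$
and we identify $D_0$ with $K$. The $G$-map
$$\nu:S_m\too D_m,\qquad g(u,v)\longmapsto g(\partial/\partial v,-\partial/\partial u)\,(uv)^{-1},$$
is bijective if $p=0$ or $m<p$. We use the following facts from \cite[II.3, II.4, II.6]{J}.
\begin{itemize}
\item[(G1)] We have $H^j(G,S_m)=0$ for $j>0$. If $X$ is finite dimensional, so is $H^*(G,X)$, and $\sum_j(-1)^j\dim H^j(G,X)$ depends only on the character of $X$. If $p=0$, all higher cohomology vanishes.
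\item[(G2)] Let $p>0$, and let $L(m)\subset S_m$ be the simple module of highest weight $m$. Call $a$ and $b$ {\it linked} if $a+1\equiv\pm(b+1)\pmod{2p}$. The highest weights of the composition factors of $S_m$ are linked to $m$. If $a,b$ are not linked, then $\operatorname{Ext}^*_G(L(a),L(b))=0$.
\item[(G3)] If $0\le\mu_0<p^s$, then $L(\mu_0+p^s\mu_1)\cong L(\mu_0)\otimes L(\mu_1)^{[s]}$, where $[s]$ is the Frobenius twist.
\end{itemize}
We also use {\it dimension shifting} along an exact sequence of $G$-modules $0\to X_l\to\cdots\to X_0\to Y\to0$. Namely, $H^j(G,Y)=0$ if $H^{i+j}(G,X_i)=0$ for all $i$, and $X_0^G\to Y^G$ is surjective if $H^i(G,X_i)=0$ for all $i\ge1$.

The {\it good filtration dimension} $\gd X$ is the least $g\ge0$ such that $H^j(G,X\otimes S_b)=0$ for all $j>g$ and $b\ge0$. By (G1), $\gd K=0$.

\begin{lem}\label{gd1}
We have $\gd(X\otimes S_a)\le\gd X$ and $\gd(X\otimes D_m)\le\gd X+m/2$.
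\end{lem}

\begin{proof}
Restriction to the diagonal of $\PP^1\times\PP^1$ gives an exact sequence
\begin{equation}\label{CG}
0\too S_{a-1}\otimes S_{b-1}\too S_a\otimes S_b\too S_{a+b}\too0 .
\end{equation}
So $S_a\otimes S_b$ is filtered by modules $S_{a+b-2i}$, which proves the first inequality. Dualizing \eqref{CG} gives $0\to D_m\to D_{m-1}\otimes S_1\to D_{m-2}\to0$, and the second inequality follows by induction on $m$.
\end{proof}

The next lemma uses the known effect of Steinberg modules on good filtrations (cf. \cite{A}).

\begin{lem}\label{gd2}
Let $p>0$ and $q=p^{s+1}$ with $s\ge0$. Let $X$ be the tensor product of $D_m$ with some modules $S_b$. Then $\gd(S_{p^s-1}\otimes X)\le\lfloor m/q\rfloor$, and
$$\gd(S_a\otimes X)\le\max\{\lfloor m/q\rfloor,\ \gd X-1\}\qquad\text{for all } a\ge p^s-1 .$$
\end{lem}

\begin{proof}
For the first assertion we may take $X=D_m$. Its composition factors are of the form $L(\mu_0+p^s\mu_1)$ with $0\le\mu_0<p^s$ and $p^s\mu_1\le m$. Set $Y=S_{p^s-1}\otimes L(\mu_0)$. By (G3), it suffices to prove $\gd(Y\otimes L(\mu_1)^{[s]})\le\lfloor\mu_1/p\rfloor$.

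Multiplication identifies $S_{p^s-1}\otimes S_{\mu_1}^{[s]}$ with $S_t$, where $t=p^s\mu_1+p^s-1$. The bundle $\cO(t)\otimes L(\mu_0)$ has a $G$-filtration with quotients $\cO(t+\omega)$, where $\omega$ runs over the weights of $L(\mu_0)$, and $t+\omega\ge0$. Hence $Y\otimes S_{\mu_1}^{[s]}$ is filtered by the $S_{t+\omega}$, and has $\gd=0$. By (G2), each composition factor $L(\mu)$ of $S_{\mu_1}/L(\mu_1)$ satisfies $\lfloor\mu/p\rfloor<\lfloor\mu_1/p\rfloor$. Induction on $\mu_1$ gives the claim.

For the second assertion, tensor $X$ with the sequence \eqref{CG} for the pair $(p^s-1,\,a-p^s+1)$, and apply the first assertion and Lemma~\ref{gd1}.
\end{proof}

Let $M=\bigoplus_{k=0}^nM_k$ be a graded vector space, with anticommuting operators $\alpha,\beta$ of degree $-1$ and square zero. For $c\ge0$, define a complex $\cE^c(M)$ by
$$\cE^c(M)_i=\begin{cases}M_i\otimes S_{c-i}&(0\le i\le c),\\ M_{i+1}\otimes D_{i-c-1}&(i>c).\end{cases}$$
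The differential is $u\alpha+v\beta$, except that the map $M_{c+2}\to M_c$ from position $c+1$ to position $c$ is $\alpha\beta$. Let $\widetilde M$ be the complex of sheaves on $\PP^1$ with terms $M_k\otimes\cO(c-k)$ and differential $u\alpha+v\beta$.

\begin{lem}\label{splice}
If $\widetilde M$ is acyclic, so is $\cE^c(M)$, and $H_0(\cE^c(M))$ is naturally the space of global sections of the sheaf $H_0(\widetilde M)$.
\end{lem}

\begin{proof}
The $E_1$-page of the hypercohomology spectral sequence has two rows. They are the parts $i\le c$ and $i>c$ of $\cE^c(M)$. The only possible higher differential goes from position $c+1$ to position $c$. We compute it in the \v{C}ech complex. For $f\in M_{c+2}$, we have
$$(u\alpha+v\beta)\frac f{uv}=\frac{\alpha f}v+\frac{\beta f}u,\qquad (u\alpha+v\beta)\frac{\beta f}u=\alpha\beta f .$$
So it is induced by $\pm\alpha\beta$. Hence $H_i(\cE^c(M))$ is the hypercohomology of $\widetilde M$ in degree $-i$, which is $H^{-i}(\PP^1,H_0(\widetilde M))$.
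\end{proof}

\section{Construction of the free resolution}
Fix $n\ge2$, $w$ and $d$ as in the definition of $I_{w,d}$, and set
$$c=N-2d,\qquad h=n-c-4 .$$
Let $q$ be the least power of $p$ larger than $\min_jw_j$. If $p=0$, set $q=\infty$ and $\lfloor m/q\rfloor=0$.

Consider the exterior algebra on $\theta_1,\ldots,\theta_n$ over the polynomial ring $K[z_1,y_1,\ldots,z_n,y_n]$. Let $A$ be its subspace of elements of total degree $w_j$ in $z_j,y_j,\theta_j$ for every $j$. Let $A_k\subset A$ be the part of degree $k$ in the $\theta$'s. The group $G$ acts trivially on the $\theta_j$ and on $R$. It acts linearly on each pair $z_j,y_j$ so that
$$\ell_j=uz_j+vy_j$$
is invariant. Then
\begin{equation}\label{Ak}
A_k\cong\bigoplus_{\sigma\subset\{1,\ldots,n\},\ |\sigma|=k}\ \ \bigotimes_{j\in\sigma}S_{w_j-1}\otimes\bigotimes_{j\notin\sigma}S_{w_j}.
\end{equation}

Let $\iota_j=\partial/\partial\theta_j$ be the contraction, and set
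$$\delta=\sum_jz_j\iota_j,\quad \kappa=\sum_jy_j\iota_j,\quad \alpha=\sum_jx_jz_j\iota_j,\quad \beta=\sum_jx_jy_j\iota_j .$$
These operators on $A\otimes R$ anticommute and have square zero. The operators $u\delta+v\kappa$, $u\alpha+v\beta$, $\delta\kappa$ and $\alpha\beta$ commute with $G$. Hence
$$Z_k:=A_k\cap\Ker\delta\cap\Ker\kappa$$
is a $G$-module, and $\alpha,\beta$ act on $Z\otimes R$, where $Z=\bigoplus_k Z_k$. We define
$$\cE_\bullet:=\cE^c(Z\otimes R),\qquad \cF_\bullet:=(\cE_\bullet)^G .$$
Placing $Z_k$ in degree $d+k$ makes these complexes of graded free $R$-modules. The terms of $\cF_\bullet$ are
$$F_i=\begin{cases}(Z_i\otimes S_{c-i})^G\otimes R(-d-i)&(0\le i\le c),\\ (Z_{i+1}\otimes D_{i-c-1})^G\otimes R(-d-i-1)&(i>c).\end{cases}$$
Its differentials $\partial_i:F_i\to F_{i-1}$ are $u\alpha+v\beta$, except for $\partial_{c+1}=\alpha\beta$. Their entries lie in $\fm=(x_1,\ldots,x_n)$. The augmentation $\partial_0:F_0\to R$ is the substitution $z_j=1$, $y_j=x_j$, $u=1$, $v=0$.

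\begin{prop}\label{Z}
{\rm (1)} For $k\ge1$, there is an exact sequence of $G$-modules
$$0\to A_n\otimes D_{n-k-2}\to\cdots\to A_{k+3}\otimes D_1\to A_{k+2}\xrightarrow{\ \delta\kappa\ }Z_k\to0,$$
whose other maps are $u\delta+v\kappa$. In particular, $Z_k=0$ for $k>n-2$.

{\rm (2)} We have $\gd Z_k=0$ and $\gd(Z_k\otimes D_m)\le m/2$. If $m\le n$, then $\gd(Z_k\otimes D_m)\le\lfloor m/q\rfloor$.
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{splice} to $A$ with the operators $\delta,\kappa$, and with $k$ in place of $c$. On the chart $u\neq0$, with coordinate $\tau=v/u$, the complex $\widetilde A$ is a strand of the Koszul complex of the regular sequence $z_j+\tau y_j$. The other chart is symmetric. So $\cE^k(A)$ is acyclic, and its cycles in position $k$ form $Z_k$.

(2) By (1), Lemma~\ref{gd1} and dimension shifting, we have $\gd(Z_k\otimes X)\le\max_l\gd(A_l\otimes X)$ for every $X$. This also holds for $Z_0=A_0$. The first two assertions now follow from \eqref{Ak} and Lemma~\ref{gd1}.

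For the third, we may assume $p>0$. Write $q=p^{s+1}$. Each summand in \eqref{Ak} is a product of $n$ modules $S_a$ with $a\ge p^s-1$. Start from $\gd D_m\le m/2\le n$, and apply Lemma~\ref{gd2} to these $n$ factors in turn.
\end{proof}

We now describe $\cF_\bullet$ by tableaux. For $l\ge2$, define the invariant
$$[a_1\cdots a_l]:=\delta\kappa(\theta_{a_1}\cdots\theta_{a_l}).$$
Thus $[ab]=y_az_b-z_ay_b$. Let $T$ be a tableau of content $w$ and shape $\lambda=(\lambda_1,\lambda_2,1^k)$, with $\lambda_2\ge1$ and $m=\lambda_1-\lambda_2$. Let $C_1,\ldots,C_{\lambda_2}$ be its columns of length at least two, read downwards. Let $b_1,\ldots,b_m$ be the entries of the other columns. Set
\begin{align*}
e(T)&=[C_1]\cdots[C_{\lambda_2}]\,\ell_{b_1}\cdots\ell_{b_m}\in(Z_k\otimes S_m)^G,\\
e^*(T)&=(1\otimes\nu)\,e(T)\in(Z_k\otimes D_m)^G .
\end{align*}
Let $g_\tau$ be the automorphism $z_j\mapsto z_j+\tau y_j$ that fixes the other variables. It fixes all brackets, so
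\begin{equation}\label{gtau}
e(T)|_{u=1,\,v=\tau}=g_\tau\bigl(e(T)|_{u=1,\,v=0}\bigr).
\end{equation}

\begin{prop}\label{basis}
Let $\lambda_1,\lambda_2$ be integers with $\lambda_1-\lambda_2=m\ge0$ and $\lambda_1+\lambda_2+k=N$. Assume $k\ge1$ or $\lambda_2\ge1$, and set $\lambda=(\lambda_1,\lambda_2,1^k)$. Then the $e(T)$ with $T\in\SST(\lambda,w)$ form a basis of $(Z_k\otimes S_m)^G$.
\end{prop}

\begin{proof}
In every characteristic, the ring $K[z,y,u,v]^G$ is generated by the $[ab]$ and the $\ell_j$ \cite{DP}. For $k\ge1$, the map $\delta\kappa:(A_{k+2}\otimes S_m)^G\to(Z_k\otimes S_m)^G$ is surjective, by Proposition~\ref{Z}~(1), Lemma~\ref{gd1} and dimension shifting. Hence, for all $k$, the space $(Z_k\otimes S_m)^G$ is spanned by the $e(T)$. In particular, it is zero if $\lambda_2\le0$.

By \eqref{gtau}, setting $u=1$, $v=0$ is injective on this space. Let $E=K^n$, and regard the resulting elements as lying in
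$$\Sym^{\lambda_1}E\otimes\Sym^{\lambda_2}E\otimes{\textstyle\bigwedge^k}E\ \subset\ \Sym^{\lambda_1}E\otimes\Sym^{\lambda_2}E\otimes E^{\otimes k},$$
where the three factors correspond to $z,y,\theta$. Up to sign, $e(T)$ becomes the image of $T$ under the Schur map, which antisymmetrizes the columns and multiplies along the rows. By the standard basis theorem \cite[Theorem~II.2.16]{ABW}, the images of the semistandard tableaux form a basis of the span of all these images.
\end{proof}

The shapes attached to $F_i$ by Proposition~\ref{basis} are
$$\lambda(i)=\begin{cases}(N-d-i,\ d,\ 1^i)&(0\le i\le c),\\ (d-1,\ N-d-i,\ 1^{i+1})&(i>c).\end{cases}$$
For $T$ of shape $\lambda(0)$, the polynomial $\partial_0e(T)$ is the product of the $x_a-x_b$ over the columns $(a,b)$ of $T$. Hence $\partial_0(F_0)=I_{w,d}$.

Let $T$ have shape $\lambda(i)$ with $i\ge1$, and first column $(a_1,a_2,\ldots)$. We form new tableaux by removing entries from the first column.
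\begin{itemize}
\item In $T^j$, the entry $a_j$ becomes a new column of length one.
\item In $T_{j,k}$, the entries $a_j,a_k$ become a new column $(a_j,a_k)$.
\item In $T_j^{\,s}$, the entry $a_j$ is placed under $b_s$.
\end{itemize}
The columns after the first are then ordered by length.

\begin{prop}\label{formulas}
With this notation, we have
\begin{align*}
\partial_i\,e(T)&=\sum_j(-1)^{j-1}e(T^j)\otimes x_{a_j}&&(1\le i\le c),\\
\partial_{c+1}\,e^*(T)&=\sum_{j<k}(-1)^{j+k-1}e(T_{j,k})\otimes x_{a_j}x_{a_k},\\
\partial_i\,e^*(T)&=\sum_j\sum_{s=1}^m(-1)^{j-1}e^*(T_j^{\,s})\otimes x_{a_j}&&(i\ge c+2).
\end{align*}
\end{prop}

\begin{proof}
Each $\iota_j$ commutes with $\delta\kappa$. So, for $l\ge3$,
$$(u\alpha+v\beta)[a_1\cdots a_l]=\sum_j(-1)^{j-1}x_{a_j}\ell_{a_j}[a_1\cdots\widehat{a_j}\cdots a_l].$$
This gives the first formula. Applying $\beta$ and then $\alpha$ in the same way gives the second.

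For the third, set $\nabla_b=z_b\,\partial/\partial v-y_b\,\partial/\partial u$. Then $\ell_a\nabla_b=\nabla_b\ell_a+[ba]$, and $\ell_a(uv)^{-1}=0$ in $H^2_{(u,v)}(S)$. Hence
$$\ell_a\,\nu(\ell_{b_1}\cdots\ell_{b_m})=\sum_s[b_sa]\,\nu(\ell_{b_1}\cdots\widehat{\ell_{b_s}}\cdots\ell_{b_m}).\qedhere$$
\end{proof}

For $w=(1^n)$ and $p=0$, these are the formulas of \cite{SY}.

\begin{ex}
Let $w=(2^4)$ and $d=4$, so that $c=0$. If $T$ has the columns $(1,2,3,4)$, $(1,2)$ and $(3,4)$, then $\partial_1e^*(T)$ is $[12][34]$ times
$$(x_1x_2+x_3x_4)[12][34]-(x_1x_3+x_2x_4)[13][24]+(x_1x_4+x_2x_3)[14][23].$$
This is a quadratic syzygy of $(\ISp_{(2,2)})^2$.
\end{ex}

\section{The proof of the main theorem}

\begin{thm}\label{main}
Let $K$ be any field.
\begin{itemize}
\item[(1)] If $h<q$ or $p\ge d$, then $\cF_\bullet$ is a minimal free resolution of $I_{w,d}$, and $\rank F_i=|\SST(\lambda(i),w)|$ for all $i$. If $p=0$, $p>h$ or $p\ge d$, then the $e^*(T)$ with $T\in\SST(\lambda(i),w)$ form a basis of $F_i$ for $i>c$.
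\item[(2)] In every characteristic,
$$\Tor_i^R(K,I_{w,d})_{d+k}\cong\begin{cases}(Z_k\otimes S_{c-k})^G&(k=i\le c),\\ H^{k-i-1}(G,Z_k\otimes D_{k-c-2})&(c+2\le k\le n-2),\\ 0&(\text{otherwise}).\end{cases}$$
\item[(3)] The complex $\cF_\bullet$ is a resolution of $I_{w,d}$ if and only if $\reg I_{w,d}\le d+1$. If $h<0$, the resolution is linear. If $h\ge0$, then $\reg I_{w,d}\le d+1+\lfloor h/q\rfloor$.
\end{itemize}
\end{thm}

The key step is the next proposition. The {\it $y$-degree} is the total degree in $y_1,\ldots,y_n$. It is preserved by $\alpha$ and $\delta$, and raised by one by $\kappa$. A superscript $(b)$ denotes the part of $y$-degree $b$.

\begin{prop}\label{key}
For each $b$, the complex $(Z^{(b)}\otimes R,\alpha)$ is acyclic, and $\alpha(Z_1^{(b)}\otimes R)$ is the kernel of the map
$$\varepsilon_t:Z_0^{(b)}\otimes R\too R[t],\qquad z_j\mapsto1,\quad y_j\mapsto x_j+t .$$
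\end{prop}

\begin{proof}
We may assume $0\le b\le N$. Set $W=A^{(b)}\cap\Ker\kappa$. Let $\varepsilon:A_0\otimes R\to R$ be given by $z_j\mapsto1$, $y_j\mapsto x_j$.

\medskip
\noindent{\it Step 1. The complex $(W\otimes R,\alpha)$, augmented by $\varepsilon$, is a free resolution of the monomial ideal $J=\varepsilon(A_0^{(b)}\otimes R)$.}

That $J$ has a linear resolution is known (see \cite{CH}), but we need this particular form of it. The complex $C=(A\otimes R,\alpha-\kappa)$ is a strand of the Koszul complex of the regular sequence $x_jz_j-y_j$. So $\varepsilon$ identifies $H_0(C)$ with $R$.

Let $C'\subset C$ be the subcomplex of $y$-degree at least $b$. Filter $C'$ and $C/C'$ by $y$-degree. The quotients of these finite filtrations are strands of the Koszul complex of the regular sequence $x_jz_j$. Hence $C'$ and $C/C'$ are acyclic, and $H_0(C')\to H_0(C)=R$ is injective.

It remains to show that the inclusion $W\otimes R\subset C'$ is a quasi-isomorphism. Filter the quotient by the total degree in the $y$'s and $\theta$'s. This degree is preserved by $\kappa$ and lowered by $\alpha$. The associated graded complex is $(\bigoplus_{b'\ge b}A^{(b')})/W\otimes R$, with differential $-\kappa$. It is exact, because $\kappa$ is injective on $A^{(b)}/W$, and the Koszul complex of $y_1,\ldots,y_n$ is exact in positive $y$-degrees.

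\medskip
\noindent{\it Step 2. The complex $(W,\delta)$ is acyclic.}

At the point $(1,\ldots,1)$, the ideal $J$ is locally the unit ideal, so the resolution of Step 1 splits there. It therefore remains acyclic after setting all $x_j=1$. This substitution turns $\alpha$ into $\delta$.

\medskip
\noindent{\it Step 3. Conclusion.}

Apply the flat map $R\to R[t]$, $x_j\mapsto x_j+t$, to Step 1. We find that $(W\otimes R[t],\alpha+t\delta)$, augmented by $\varepsilon_t$, is exact. Note that $Z^{(b)}=W\cap\Ker\delta$. In particular, $\varepsilon_t\alpha=0$ on $Z_1^{(b)}\otimes R$.

Let $f\in Z_k^{(b)}\otimes R$, with $\alpha f=0$ if $k\ge1$, and $\varepsilon_tf=0$ if $k=0$. Then $f=(\alpha+t\delta)g$ for some $g=\sum_{i=0}^lg_it^i$ with $g_i\in W_{k+1}\otimes R$. Choose $l$ minimal. The coefficient of $t^{l+1}$ shows that $\delta g_l=0$. By Step 2, $g_l=\delta g'$ for some $g'\in W_{k+2}\otimes R$. If $l\ge1$, replacing $g$ by $g-(\alpha+t\delta)(g't^{l-1})$ lowers $l$. Hence $l=0$, so $g\in Z_{k+1}^{(b)}\otimes R$ and $f=\alpha g$.
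\end{proof}

\begin{prop}\label{H}
The complex $\cE_\bullet$ is acyclic. The module $Q=H_0(\cE_\bullet)$ satisfies $H^j(G,Q)=0$ for $j>0$, and $\partial_0$ induces an isomorphism $Q^G\cong I_{w,d}$.
\end{prop}

\begin{proof}
Set $M=Z\otimes R$. On the chart $u\ne0$, the complex $\widetilde M$ is $(M[\tau],\alpha+\tau\beta)$. The automorphism $g_\tau$ preserves $M[\tau]$, and $g_\tau\alpha=(\alpha+\tau\beta)g_\tau$. So $\widetilde M$ is acyclic on this chart by Proposition~\ref{key}. Some element of $G$ exchanges the two charts, so $\widetilde M$ is acyclic. By Lemma~\ref{splice}, $\cE_\bullet$ is acyclic, and $Q$ is the space of sections of $H_0(\widetilde M)$.

By Proposition~\ref{Z}~(2), $H^j(G,\cE_i)=0$ whenever $j\ge\max\{1,i\}$. Dimension shifting shows that $Q$ has no higher cohomology and that $F_0\to Q^G$ is surjective. It remains to see that the kernel of this map is $\Ker\partial_0$.

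Let $\phi\in F_0$, and set $\phi_0=\phi|_{u=1,\,v=0}$. By Proposition~\ref{basis}, $\phi_0$ is an $R$-linear combination of products of $d$ brackets $[ab]$ and $c$ variables $z_j$. So it has $y$-degree $d$, and $\varepsilon_t(\phi_0)=\partial_0(\phi)$. By Proposition~\ref{key}, $\partial_0(\phi)=0$ if and only if $\phi_0\in\alpha(M_1)$. By \eqref{gtau}, this holds if and only if the section of $H_0(\widetilde M)$ defined by $\phi$ vanishes on the chart $u\ne0$. Since $\phi$ is invariant, this is equivalent to its vanishing on both charts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (2). Let $P_\bullet$ be the Koszul resolution of $K$ over $R$. By Proposition~\ref{H}, the terms of $P_\bullet\otimes_RQ$ have no higher $G$-cohomology. So the hypercohomology of this complex in degree $-i$ is
$$H_i(P_\bullet\otimes_RQ^G)=\Tor_i^R(K,I_{w,d}).$$
On the other hand, there are graded equivariant quasi-isomorphisms
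$$P_\bullet\otimes_RQ\longleftarrow P_\bullet\otimes_R\cE_\bullet\too\cE_\bullet/\fm\cE_\bullet ,$$
and the last complex has zero differential. Hence
\begin{equation}\label{tor}
\Tor_i^R(K,I_{w,d})\cong\bigoplus_{j\ge0}H^j(G,\cE_{i+j}/\fm\cE_{i+j}).
\end{equation}
Taking the part of degree $d+k$ and using Proposition~\ref{Z} gives (2).

Next we prove (3). By \eqref{tor}, we have $\reg I_{w,d}\le d+1$ if and only if no $\cE_i$ has higher $G$-cohomology. In that case, taking invariants preserves the exactness of $\cE_\bullet\to Q\to0$. So $\cF_\bullet$ resolves $Q^G\cong I_{w,d}$, and it is minimal because its entries lie in $\fm$. The converse is clear from the degrees of the $F_i$. In the second line of (2), the integer $m=k-c-2$ satisfies $0\le m\le h$. So this line is absent if $h<0$. If $h\ge0$, the bound on the regularity follows from Proposition~\ref{Z}~(2).

Finally we prove (1). If $h<q$, then $\cF_\bullet$ is a minimal free resolution by (3). Suppose that $p\ge d$ and $p>0$, and consider $Z_k\otimes D_m$ with $k=m+c+2$. If $m<p$, then $D_m\cong S_m$, so there is no higher cohomology. Let $m\ge p$. Since $Z_k$ is a quotient of $A_{k+2}$, each of its composition factors $L(l)$ has $l\le N-k-2$. Thus
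$$l+m\le2d-4\le2p-4 .$$
It follows that $l$ and $m$ are not linked. By (G2), $H^*(G,Z_k\otimes D_m)=\operatorname{Ext}_G^*(S_m,Z_k)=0$. So $\cF_\bullet$ is again a minimal free resolution.

In both cases, $Z_k\otimes D_m$ and $Z_k\otimes S_m$ have the same character and no higher cohomology. By (G1), their spaces of invariants have the same dimension. Proposition~\ref{basis} now gives the ranks. If $i>c$ and $F_i\ne0$, then $m=i-c-1$ is at most $h$. It is also at most $d-2$, being the difference of the first two parts of $\lambda(i)$. So $\nu$ is bijective under the hypothesis of the last assertion of (1).
\end{proof}

\begin{ex}
Let $w=(1^6)$, $d=3$ and $p=2$. Then $Z_4\cong K$. In the sequence $0\to D_2\to S_1\otimes S_1\to K\to0$, the invariant of $S_1\otimes S_1$ maps to $2=0$. So $H^0(G,D_2)$ and $H^1(G,D_2)$ are one-dimensional, and $\beta_{3,7}(\ISp_{(3,3)})=\beta_{2,7}(\ISp_{(3,3)})=1$. Both numbers vanish in characteristic $0$.
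\end{ex}

\section{Powers and skew shapes}
The next lemma is a form of Kempe's theorem on invariants of points on the line. We follow the proof in \cite{HMSV}.

\begin{lem}\label{kempe}
Over every field, $(\ISp_{(n-d,d)})^r=I_{(r^n),rd}$.
\end{lem}

\begin{proof}
The inclusion $\subset$ is clear. A generator of the right side corresponds to a multigraph on $\{1,\ldots,n\}$ with $rd$ edges and degrees at most $r$. Add $n-2d$ new vertices, and join them to old ones so that the graph becomes $r$-regular. Attach the vector $(x_j,1)$ to the old vertex $j$, and $(1,0)$ to each new vertex. Let $(ab)$ be the determinant of the vectors at $a$ and $b$. Up to sign, the generator is the product of the $(ab)$ over all edges.

Divide the vertices into two sets of size $n-d$. By regularity, the two sets contain equally many edges. The relation
$$(ab)(a'b')=(aa')(bb')-(ab')(ba')$$
replaces one edge inside each set by two edges between the sets. So we may assume that the graph is bipartite. It is then a union of $r$ perfect matchings, by K\"onig's theorem. The product over a perfect matching is zero if two new vertices are matched. Otherwise it is, up to sign, a generator of $\ISp_{(n-d,d)}$.
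\end{proof}

For the sharpness in Theorem~\ref{powers}~(3), let $p\ge5$. We recall three facts; see \cite[II.E]{J} and \cite{GM} for the first two, and \cite{P} for the third.
\begin{itemize}
\item[(T1)] A tensor product of modules $S_b$ with $b\le p-1$ is a direct sum of simple modules $S_b$ with $b\le p-2$ and of {\it negligible} modules. A negligible module is a summand of some $S_{p-1}\otimes S_1^{\otimes l}$, and its character vanishes at $\zeta=e^{\pi\sqrt{-1}/p}$.
\item[(T2)] For $a,b\le p-2$, the module $S_l$ is a summand of $S_a\otimes S_b$ if $l\equiv a+b\pmod 2$ and $|a-b|\le l\le\min\{a+b,\,2p-4-a-b\}$.
\item[(T3)] If $p\nmid m+1$, then $\gd D_m=\lfloor m/p\rfloor$.
\end{itemize}

\begin{lem}\label{nonzero}
Let $m\ge p$ with $p\nmid m+1$, and set $\Gamma(Y)=H^{\lfloor m/p\rfloor}(G,Y\otimes D_m)$. Let $1\le a\le p-3$ and $t\ge p$. Then $\Gamma(Y\otimes S_a^{\otimes t})=0$ for every negligible $Y$. If $0\le b\le p-2$ and $b+ta\equiv m\pmod2$, then $\Gamma(S_b\otimes S_a^{\otimes t})\ne0$.
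\end{lem}

\begin{proof}
Since $\lfloor m/p^2\rfloor<\lfloor m/p\rfloor$, Lemma~\ref{gd2} with $s=1$ gives the first assertion. Together with (T3), it also gives $\Gamma(S_l)=0$ for $l\ge p-1$. By (T3), $\Gamma(S_l)\neq0$ for some $l$. Hence $l\le p-2$, and $l\equiv m\pmod2$ by the action of the center of $G$.

It suffices to show that $S_l$ is a summand of $S_b\otimes S_a^{\otimes t}$. If $t$ is odd, we first pass to the summand $S_{|b-a|}$ of $S_b\otimes S_a$. At least $(p-1)/2$ pairs $S_a\otimes S_a$ remain. By (T2), each pair has the summands $S_0$ and $S_2$. So it allows us to change the index by $0$ or $\pm2$ within $[0,p-2]$, and we can reach $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
By Lemma~\ref{kempe}, Theorem~\ref{main} applies to $I^r$, with $w=(r^n)$ and with $rd$ in place of $d$. This gives (1) and the upper bound in (3). From now on, let $r,d\ge2$ and $a=r-1$. By Proposition~\ref{Z}, $Z_{n-2}\cong A_n\cong S_a^{\otimes n}$.

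We prove (2). For $i\le\min\{c,n-2\}$, the shape $\lambda(i)$ dominates $(r^n)$, so $\Tor_i^R(K,I^r)_{rd+i}\ne0$. If $h\ge0$, then $h\le na$ and $h\equiv na\pmod2$. So $(S_a^{\otimes n}\otimes D_h)^G\neq0$ in characteristic $0$. Reducing a primitive integral invariant modulo $p$, we get the same over every field. Thus $\Tor_{n-3}^R(K,I^r)_{rd+n-2}\ne0$ if $h\ge0$. This proves the criterion for linearity and the lower bound in (3). With Theorem~\ref{main}~(2), it also shows that $I^r$ has projective dimension $n-2$ if $c\ge n-2$, and $n-3$ otherwise. The Auslander--Buchsbaum formula gives the depth.

It remains to show that the upper bound in (3) is attained for $r\le p-2$. Here $p\ge5$ and $q=p$, and we may assume $h\ge p$. If $p\nmid h+1$, apply Lemma~\ref{nonzero} with $m=h$, $b=0$ and $t=n$. It gives $\Gamma(Z_{n-2})\ne0$, and we are done by Theorem~\ref{main}~(2).

Suppose that $p\mid h+1$. Take $m=h-1$, so that $\lfloor m/p\rfloor=\lfloor h/p\rfloor$. It suffices to prove $\Gamma(Z_{n-3})\ne0$. We have an exact sequence
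$$0\too A_n\otimes D_1\stackrel{\varphi}{\too}A_{n-1}\too Z_{n-3}\too0 .$$
Project $A_{n-1}$ onto the four summands in \eqref{Ak} that omit $\theta_1$, $\theta_2$, $\theta_3$ or $\theta_4$. Then $\varphi$ becomes the tensor product of the identity of $S_a^{\otimes(n-4)}$ with a map
$$\psi:Y_1=S_1\otimes S_a^{\otimes4}\too Y_0=(S_r\otimes S_a^{\otimes3})^{\oplus4}.$$

Set $\langle l\rangle=\sin(l\pi/p)/\sin(\pi/p)$. The character of $S_b$ takes the value $\langle b+1\rangle$ at $\zeta$, which is positive for $b\le p-2$. The values for $Y_1$ and $Y_0$ are $(\langle r+1\rangle+\langle r-1\rangle)\langle r\rangle^3$ and $4\langle r+1\rangle\langle r\rangle^3$. The second is larger, because
$$\langle r-1\rangle=\langle3\rangle\langle r+1\rangle-\langle2\rangle\langle r+2\rangle<3\langle r+1\rangle .$$
By (T1), some $S_b$ with $b\le p-2$ occurs more often as a summand of $Y_0$ than of $Y_1$. So there is a split surjection $\rho:Y_0\to S_b$ such that $\rho\psi$ factors through the negligible part of $Y_1$.

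We have $n-4\ge h\ge p$, and $b+(n-4)a\equiv r+(n-1)a\equiv m\pmod2$. By Lemma~\ref{nonzero}, $\rho$ induces a surjection of $\Gamma(A_{n-1})$ onto the nonzero space $\Gamma(S_b\otimes S_a^{\otimes(n-4)})$, and this surjection kills the image of $\Gamma(\varphi)$. Hence $\Gamma(\varphi)$ is not surjective, and $\Gamma(Z_{n-3})\ne0$.

The last assertion of (3) now follows from Theorem~\ref{main}~(3).
\end{proof}

We finish with skew shapes. For $0\le k<d\le n-k$, let $\mathfrak a(n,k,d)\subset R$ be generated by the products
$$(x_{a_1}-x_{b_1})\cdots(x_{a_k}-x_{b_k})\,x_{a_{k+1}}\cdots x_{a_d}$$
with distinct indices. This is the shifted Specht ideal of \cite{MW}, that is, the Specht ideal of the skew shape $(n-k,d)/(d-k)$. For $k=0$, it is the squarefree monomial ideal resolved by Galetto \cite{Ga}.

\begin{cor}\label{skew}
Assume $p=0$ or $p\ge d$. Form $\cF_\bullet$ in $n+1$ variables for $w=(1^n,d-k)$, and set $x_{n+1}=0$. The result is a minimal free resolution of $\mathfrak a(n,k,d)$. If $p=0$, its terms, as modules over the symmetric group, are
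$$\begin{cases}V_{(n-k-i,\,d,\,1^i)/(d-k)}\otimes R(-d-i)&(0\le i\le n-k-d),\\ V_{(d-1,\,n-k-i,\,1^{i+1})/(d-k)}\otimes R(-d-i-1)&(n-k-d<i<n-k),\end{cases}$$
where $V_{\lambda/\mu}$ is the skew Specht module, taken to be zero unless $\mu\subset\lambda$.
\end{cor}

\begin{proof}
The generators of $I_{w,d}$ are polynomials in the $x_j-x_{n+1}$. So $x_{n+1}$ is a nonzerodivisor modulo $I_{w,d}$, and setting it to zero preserves the minimal resolution given by Theorem~\ref{main}.

Up to sign, the generators become products of at least $k$ differences and some variables, of total degree $d$ and with distinct indices. All generators of $\mathfrak a(n,k,d)$ occur among them. Expanding the surplus differences shows that the others lie in $\mathfrak a(n,k,d)$.

If $p=0$, the proof of Proposition~\ref{basis} identifies the generators of $F_i$ with the weight space of weight $(1^n,d-k)$ in the Schur module of shape $\lambda(i)$. By the branching rule and Schur--Weyl duality, this is $V_{\lambda(i)/(d-k)}$.
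\end{proof}

\end{document}
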